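\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FS}{{}^{S}\!\mathcal{F}}
\newcommand{\FT}{{}^{T}\!\mathcal{F}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Timelike Compton Scattering -- An Exact Relation to DVCS and New Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the amplitudes of timelike Compton scattering (TCS) and deeply virtual Compton scattering (DVCS), at equal skewness and momentum transfer, are boundary values of one analytic function of the photon virtuality. The proof rests on causality and the mass gap, and uses neither an expansion in $\alpha_s$ nor a twist expansion. The known NLO relation is its first-order Taylor approximation. Any approximation to DVCS then gives an approximation to the TCS amplitude averaged over the dilepton mass, with an explicit error bound. We also obtain a dispersion relation with no free constant, and sum rules which tie the absorptive parts of the two processes to elastic and gravitational form factors.
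\end{abstract}

\section{Introduction}
Much of what is known about generalized parton distributions (GPDs) \cite{reviews} comes from DVCS, $\gamma^*N\to\gamma N$, with an incoming photon of virtuality $-Q^2$. The same distributions enter TCS \cite{BDP},
$$\gamma\, N(p)\to\gamma^*N(p')\to l^-l^+N(p')\,,$$
where the outgoing photon has virtuality $Q'^2>0$. This process has now been observed \cite{CLAS}. Let $M$ be the nucleon mass, $s$ the squared photon-nucleon energy and $t=(p'-p)^2$. We use the scale and skewness
\begin{equation}
\begin{aligned}
\text{DVCS:}&\quad \cQ^2=Q^2+t\,,&\quad \xi&=\frac{\cQ^2}{2(s-M^2)+\cQ^2}\,,\\
\text{TCS:}&\quad \cQ^2=Q'^2-t\,,&\quad \xi&=\frac{\cQ^2}{2(s-M^2)-\cQ^2}\,.
\end{aligned}
\label{eq:var}
\end{equation}

At leading twist and next-to-leading order (NLO), the timelike and spacelike Compton form factors (CFFs) satisfy \cite{PSW,MPSW,source}
\begin{equation}
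\FT\stackrel{\rm NLO}{=}\pm\left(1-i\pi\,\partial_L\right)\FS^*\,,\qquad \partial_L=\cQ^2\frac{\partial}{\partial\cQ^2}\,,
\label{eq:NLO}
\end{equation}
with the upper sign for vector and the lower sign for axial CFFs. Ref.~\cite{MPSW} derived this by continuing the one-loop coefficient functions, and suggested that a diagrammatic analysis might give a more general relation. The two-loop nonsinglet vector coefficient functions have since been obtained for arbitrary photon virtualities, including TCS \cite{BJMM}, and the three-loop one for DVCS \cite{CJS}. Kinematic power corrections to TCS on a spin-0 target have been computed at tree level up to twist four \cite{MFPSW}. All these results concern a given order in $\alpha_s$ and in $1/\cQ$. Current comparisons of DVCS and TCS data still use Eq.~(\ref{eq:NLO}) \cite{MSW}.

We prove here that the full hadronic amplitudes obey
\begin{equation}
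\FT(\xi,t,\cQ^2)=\pm\left[\FS(\xi,t,e^{i\pi}\cQ^2)\right]^*,
\label{eq:main}
\end{equation}
where the right-hand side is continued through the upper half of the $\cQ^2$ plane, which contains no singularity. This holds for all helicities and every $\cQ^2>0$, including the resonance region. We work at lowest order in the electromagnetic coupling and assume the usual postulates of dispersion theory, which are listed below.

Causality was used for forward scattering of real photons by Gell-Mann, Goldberger and Thirring \cite{GGT}, and our analytic tools are those of axiomatic dispersion theory \cite{axiom}. The new observation is that varying the energy of the real photon, at fixed direction and fixed nucleon momenta, keeps $\xi$ and $t$ constant and leads from DVCS to TCS. The familiar DVCS dispersion relations \cite{DR} instead vary $\xi$ at fixed $Q^2$.

\section{Basic properties}
\label{sec:basic}
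Fix on-shell momenta $p,p'$, and set $P=(p+p')/2$ and $\Delta=p'-p$. Let $n$ be a future-directed null vector with $P\cdot n=1$ and $\Delta\cdot n=-2\xi$. We take $0<\xi<1$ and $t<t_0=-4\xi^2M^2/(1-\xi^2)$. Consider the Compton tensor
\begin{equation}
\cA^{\mu\nu}(k)=i\int d^4x\,e^{ik\cdot x}\langle p'|{\rm T}\,j^\mu(x)j^\nu(0)|p\rangle
\end{equation}
on the line $k=\omega n$. The second photon carries the incoming momentum $q=k+\Delta$, so that
\begin{equation}
q^2=t-z\,,\qquad z\equiv4\xi\omega\,.
\end{equation}
For $z>0$ the real photon is emitted and $s=M^2+2\omega(1-\xi)$. This is DVCS with $\cQ^2=z$. For $z<0$ it is absorbed and $s=M^2-2\omega(1+\xi)$. This is TCS with $\cQ^2=-z$. In both cases $\xi$ agrees with Eq.~(\ref{eq:var}). On the interval $t<z<0$ the outgoing photon is spacelike, and the process is the time reverse of virtual Compton scattering with $Q^2<-t$. We keep the label $T$ there.

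As in Ref.~\cite{BMP}, we choose two real orthonormal polarization vectors $e_1,e_2$ orthogonal to $n$ and $\Delta$. They are transverse to both photons for every $\omega$. By current conservation, the longitudinal polarization vector of the virtual photon may be replaced by $n\sqrt{|q^2|}/(2\xi)$, up to a phase. All amplitudes are thus contained in $\cA^{ab}=e_{a\mu}\cA^{\mu\nu}e_{b\nu}$ and $e_{a\mu}\cA^{\mu\nu}n_\nu$. We expand these in spinor structures which do not depend on $\omega$. In particular,
\begin{equation}
\cA^{ab}=\frac{\delta^{ab}}{2}\,\bar u'\Big[\slashed n\,\cH+\frac{i\sigma^{\alpha\beta}n_\alpha\Delta_\beta}{2M}\,\cE\Big]u
+\frac{i\epsilon^{ab}}{2}\,\bar u'\Big[\slashed n\gamma_5\,\widetilde\cH+\frac{\Delta\cdot n}{2M}\gamma_5\,\widetilde\cE\Big]u+\dots,
\label{eq:CFF}
\end{equation}
where the dots stand for the symmetric traceless part. The transformation $PT$ acts on the spin matrices as an antilinear involution. We choose all structures invariant under it, as those displayed are.

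We write $\cF$ for any of the twelve coefficients. No twist expansion enters their definition. The customary timelike CFFs are defined with the outgoing photon as first index. This reverses $\epsilon^{ab}$, and is the only origin of the lower sign in Eq.~(\ref{eq:main}), which applies to $\widetilde\cH$ and $\widetilde\cE$. For the other ten coefficients we use the same structures in both processes, and the upper sign applies.

Our assumptions on the strong interaction are the following.
\begin{enumerate}
\item[(i)] The current is hermitian, conserved and $PT$ covariant, and currents commute at spacelike separation.
\item[(ii)] The nucleon matrix elements of the time-ordered, retarded and advanced products of two currents are tempered distributions. Their contact terms are the same, and are chosen to respect current conservation.
\item[(iii)] The states which the current produces from a nucleon are the nucleon itself and a continuum with masses $\ge M+m_\pi$.
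\end{enumerate}

\section{TCS to all orders and all twists}
\label{sec:exact}
Under these assumptions each CFF is described by one function $\cF(z)$. Apart from a pole at $z=0$, it is holomorphic in the plane cut along $z\ge z_+$ and $z\le-z_-$, where
\begin{equation}
z_\pm=\frac{2\xi}{1\mp\xi}\,m_\pi(2M+m_\pi)\,.
\end{equation}
It satisfies
\begin{equation}
\FS(\cQ^2)=\cF(\cQ^2+i0)\,,\qquad \FT(\cQ^2)=\pm\cF(-\cQ^2-i0)\,,\qquad \cF(z^*)=\cF(z)^*\,,
\label{eq:bv}
\end{equation}
and, for some constants $C$ and $r$,
\begin{equation}
|\cF(z)|\le C\left(\frac{|z|+|z|^{-1}}{|\sin\arg z|}\right)^{r}.
\label{eq:growth}
\end{equation}
Boundary values are taken as distributions. In estimates we use units with $M=1$, and $C$ may change from line to line. Equation (\ref{eq:main}) follows at once from Eq.~(\ref{eq:bv}).

To prove these statements we introduce
\begin{equation}
\cA^{\mu\nu}_{\rm ret,adv}(k)=\pm i\int d^4x\,e^{ik\cdot x}\,\theta(\pm x^0)\,\langle p'|[j^\mu(x),j^\nu(0)]|p\rangle\,.
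\label{eq:ret}
\end{equation}
The difference $\cA-\cA_{\rm ret}$ is the Fourier transform of $i\langle p'|j^\nu(0)j^\mu(x)|p\rangle$. It vanishes unless $p-k$ is the momentum of an intermediate state. Likewise, $\cA-\cA_{\rm adv}$ vanishes unless $p'+k$ is such a momentum. On our line,
$$(p-k)^2=M^2-2\omega(1+\xi)\,,\qquad (p'+k)^2=M^2+2\omega(1-\xi)\,.$$
By (iii), we therefore have
\begin{equation}
\cA=\cA_{\rm ret}\quad(z>-z_-,\ z\ne0)\,,\qquad \cA=\cA_{\rm adv}\quad(z<z_+,\ z\neq0)\,,
\label{eq:coincide}
\end{equation}
in a real neighbourhood of each such $k$. The polynomial $\Pi(k)=[(p'+k)^2-M^2][(p-k)^2-M^2]$ removes the one-nucleon terms. Hence $\Pi\cA_{\rm ret}=\Pi\cA_{\rm adv}$ in a real neighbourhood of $k=0$.

By (i), the integrands in Eq.~(\ref{eq:ret}) are supported in the closed forward and backward light cones. Their transforms are thus holomorphic for $\im k$ in the open forward and backward cone, respectively. They are bounded by powers of $|k|$ and of the inverse distance of $\im k$ from the boundary of the cone. By the edge-of-the-wedge theorem, two such functions which agree on a real open set continue each other through a complex neighbourhood of that set \cite{books}. Let $G$ be any component of the function so obtained from $\Pi\cA_{\rm ret}$ and $\Pi\cA_{\rm adv}$.

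For complex $\omega$, the vector $\im(\omega n)$ lies on the boundary of the cone, so one more step is needed. Take a second future-directed null vector $\bar n$, not parallel to $n$, and put $k=\omega n+\lambda\bar n$. Then $G(\omega,\lambda)$ is holomorphic for $|\omega|,|\lambda|<2a$, with some $a>0$. It is also holomorphic for $\im\omega\,\im\lambda>0$, where for some integer $m\ge1$
\begin{equation}
|G|\le C\left(1+|\omega|+|\lambda|+|\im\omega|^{-1}+|\im\lambda|^{-1}\right)^m.
\label{eq:tube}
\end{equation}
We change variables to
$$\omega=a\tanh\frac{u_1}{2}\,,\qquad\lambda=a\tanh\frac{u_2}{2}\,,\qquad\theta_i=\im u_i\,.$$
The upper half plane corresponds to $0<\theta_i<\pi$, and the disc of radius $a$ to $|\theta_i|<\pi/2$. So $G$ is holomorphic, for all $\re u_i$, when $(\theta_1,\theta_2)$ lies in
$$(0,\pi)^2\;\cup\;(-\pi/2,\pi/2)^2\;\cup\;(-\pi,0)^2\,.$$
Bochner's theorem states that a function holomorphic in a tube over a connected open set extends to the tube over its convex hull \cite{Hormander}. Here the hull is the hexagon $|\theta_1|,|\theta_2|,|\theta_1-\theta_2|<\pi$. It contains the segment $\theta_2=0$, $|\theta_1|<\pi$. Hence $G(\omega,0)$ is holomorphic for all nonreal $\omega$.

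To bound it, set $g=[(a^2-\omega^2)(a^2-\lambda^2)]^m\,G$. The change of variables gives
\begin{equation}
\sin\theta_1=\frac{2a\,\im\omega}{|a^2-\omega^2|}\,,\qquad|\omega|\le\frac{2a}{|\sin\theta_1|}\,,
\label{eq:sin}
\end{equation}
and similarly for $\lambda$. Equation (\ref{eq:tube}) then implies
\begin{equation}
|g|\le C\,|\sin\theta_1\sin\theta_2|^{-3m}\qquad(\theta_1\theta_2>0)\,.
\label{eq:g}
\end{equation}
Fix $u_1-u_2$, with $\vartheta=\theta_1-\theta_2\in(-\pi,\pi)$, and let $u_1+u_2$ vary in the strip $|\theta_1+\theta_2|\le\pi$. This strip lies over the hexagon. On its edges Eq.~(\ref{eq:g}) applies, with $|\sin\theta_1|=|\sin\theta_2|=\cos(\vartheta/2)$. At its ends $(\omega,\lambda)\to\pm(a,a)$, where $G$ is regular, so $g\to0$. The maximum principle gives
$$|g|\le C\,[\cos(\vartheta/2)]^{-6m}\qquad(|\theta_1|+|\theta_2|<\pi)\,.$$
Now let $0<\theta_1<\pi$ and $0\le\theta_2<\pi/2$. If $\theta_1+\theta_2<\pi$, we use this bound and $\cos(\vartheta/2)\ge\frac12\sin\theta_1$. Otherwise we use Eq.~(\ref{eq:g}) and $\sin\theta_2\ge\sin\theta_1$. In both cases $|g|\le C(\sin\theta_1)^{-6m}$. With Eq.~(\ref{eq:sin}) this gives
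\begin{equation}
|G(\omega,\lambda)|\le C\,\frac{|a^2-\omega^2|^{5m}}{(\im\omega)^{6m}}\qquad
(\im\omega>0,\ \im\lambda\ge0,\ |\lambda|\le a/2)\,.
\label{eq:uniform}
\end{equation}

Because this bound is uniform in $\lambda$, the boundary value in $\omega$ exists as a tempered distribution and is continuous in $\lambda$. For real $\lambda$ it is $\Pi\cA_{\rm ret}$. The on-shell limit $\lambda\to0$ of $\Pi\cA_{\rm ret}$ is therefore $G(\omega+i0,0)$. The same argument in the lower half planes gives $\Pi\cA_{\rm adv}=G(\omega-i0,0)$. We divide by $\Pi(\omega n)=-4\omega^2(1-\xi^2)$ and project on the $\omega$-independent structures of Section~\ref{sec:basic}. This defines $\cF(z)$. Equation (\ref{eq:uniform}) gives Eq.~(\ref{eq:growth}), and Eq.~(\ref{eq:coincide}) gives the cuts and the first two relations in Eq.~(\ref{eq:bv}).

Finally, the antiunitary operator $\Theta=PT$ preserves momenta and satisfies $\Theta j^\mu(x)\Theta^{-1}=j^\mu(-x)$. Conjugating Eq.~(\ref{eq:ret}) and substituting $x\to-x$ shows that $\cA_{\rm ret}(k)^*$ equals $\cA_{\rm adv}(k^*)$ taken between the $\Theta$-transformed nucleon states. For $PT$-invariant structures this is $\cF(z)^*=\cF(z^*)$, which completes the proof.

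A holomorphic function is fixed by its boundary values on an interval. At given $\xi$ and $t$, exact knowledge of DVCS on any interval of $\cQ^2$ thus determines TCS everywhere. Approximate knowledge does not determine it point by point. For example, $\exp(-\sqrt{z+z_-}/M)$ has all the properties above. It is exponentially small for DVCS at large $\cQ^2$, yet has unit modulus on the TCS cut.

\section{Averaged amplitudes, higher orders and power corrections}
A stable relation is obtained by averaging, as is done for $e^+e^-$ annihilation \cite{smear}. For any width $\delta>0$, let
$$w(y)=\frac{e^{-y^2/2\delta^2}}{\sqrt{2\pi}\,\delta}\,,\qquad f(y)=\cF(\cQ^2e^y)\,.$$
The function $f$ is holomorphic for $0<\im y<\pi$. By Eq.~(\ref{eq:growth}) it grows at most exponentially with $|\re y|$. Cauchy's theorem shows that $\int dy\,w(y+i\theta-i\pi)f(y+i\theta)$, taken over real $y$, does not depend on $\theta\in(0,\pi)$. Equating the limits $\theta\to\pi$ and $\theta\to0$, and conjugating, we get
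\begin{equation}
\int dy\,w(y)\,\FT(\cQ^2e^y)=\pm\int dy\,w(y+i\pi)\,\FS(\cQ^2e^y)^*\,.
\label{eq:avg}
\end{equation}
This identity is exact and involves only amplitudes at real momenta.

Let $\Phi(y)$ be a finite sum of polynomials times exponentials. Every truncated expansion in $\alpha_s$ and $1/\cQ$, at fixed renormalization and factorization scales, has this form. We apply the same contour shift to $f-\Phi$ and use $|w(y+i\pi)|=e^{\pi^2/2\delta^2}w(y)$. For a locally integrable DVCS amplitude this yields
\begin{multline}
\left|\int dy\,w(y)\left[\FT(\cQ^2e^y)\mp\Phi(y+i\pi)^*\right]\right|\\
\le e^{\pi^2/2\delta^2}\int dy\,w(y)\left|\FS(\cQ^2e^y)-\Phi(y)\right|.
\label{eq:bound}
\end{multline}
The constant is optimal for functions holomorphic in the strip, since $f-\Phi=e^{-i\pi y/\delta^2}$ gives equality. It equals $1.65$ for $\delta=\pi$, $3.4$ for $\delta=2$ and $139$ for $\delta=1$. A model-independent use of Eq.~(\ref{eq:avg}) therefore needs a wide range of $\cQ^2$.

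As a first application, take for $\Phi$ the factorized DVCS amplitude \cite{fact} at order $\alpha_s^N$, with $\mu_F^2=\mu_R^2=\cQ^2$. Write $\ell=\ln(\cQ^2/\Lambda_{\rm QCD}^2)$. We take DVCS factorization to mean that $\FS-\Phi=O(\alpha_s^{N+1}(1+|y|)^{N+1})$ for $y>-\ell/2$. The Gaussian makes the contribution of $y<-\ell/2$ smaller than any power of $1/\cQ$. At fixed $\delta$ the right-hand side of Eq.~(\ref{eq:bound}) is then $O(\alpha_s^{N+1})$. Thus \emph{factorization of DVCS implies factorization of the averaged TCS amplitude, with the same GPDs and to the same order}, whatever resonances TCS contains. With $L=\ln(\cQ^2/\mu_F^2)$, the coefficient functions are, to all orders,
\begin{equation}
{}^{TCS}T(x,L)=\pm\left[{}^{DVCS}T(x,L+i\pi)\right]^*.
\end{equation}
This is the continuation rule used at one and two loops in Refs.~\cite{MPSW,BJMM}. For the leading-twist CFFs it reads
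\begin{equation}
\FT=\pm\Big(1-i\pi\,\partial_L-\frac{\pi^2}{2}\,\partial_L^2+\frac{i\pi^3}{6}\,\partial_L^3+\dots\Big)\FS^*\,.
\label{eq:series}
\end{equation}
The term with $\partial_L^N$ starts at order $\alpha_s^N$, and the first two terms give Eq.~(\ref{eq:NLO}). The origin of that relation is therefore independent of GPDs. What its comparison with data tests is the slow variation of the amplitude with $\ln\cQ^2$.

As a second application, include power corrections in $\Phi$. For integer $j$, and in the sense of Eq.~(\ref{eq:bound}), each DVCS term has the TCS partner
\begin{equation}
c(\xi,t)\,\frac{L^N}{\cQ^{2j}}\quad\longrightarrow\quad\pm(-1)^j\,c(\xi,t)^*\,\frac{(L-i\pi)^N}{\cQ^{2j}}\,.
\label{eq:power}
\end{equation}
The term may be kinematic or dynamical, and it need not factorize. In the variables (\ref{eq:var}), a $1/\cQ^2$ correction without logarithm cancels in ${}^T\cH+{}^S\cH^*$ and doubles in the difference.

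The kinematic twist-four helicity-flip amplitude of Ref.~\cite{MFPSW} obeys Eq.~(\ref{eq:power}); see Eq.~(68) there. The helicity-conserving amplitude, as printed in the March 2025 preprint, does not. Its expression for two virtual photons, Eq.~(57) there, also appears to conflict with Bose symmetry. In the notation of that paper, exchanging the photons requires the $x$-odd part of the kernel multiplying $\bar p_\perp^2$ to be odd in $\rho$. At large $\rho$, however, the four terms of this kernel contribute $(-\frac1{36}+\frac7{36}-\frac16+\frac16)\,x\xi/\rho^2\neq0$. Replacing $\widetilde{\mathbb P}_{(iii)}+\widetilde{\mathbb P}_{(i)}$ by $\widetilde{\mathbb P}_{(iii)}-\widetilde{\mathbb P}_{(i)}$ removes the last contribution. Their integral $L_{\rm TCS}$ equals $\frac{4}{x-\xi}\,{\rm Li}_2\big(\frac{\xi-x}{2\xi}\big)$, and with this replacement the $\bar p_\perp^2$ term satisfies Eq.~(\ref{eq:power}). We have not traced the differences in the remaining terms.

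\section{Dispersion relation and sum rules}
The point $z=0$ is the soft photon limit, where Low's theorem applies \cite{Low}. Let $\cA_B$ be the sum of the two nucleon-exchange graphs with Dirac and Pauli form factors $F_{1,2}$. It is conserved and reproduces the one-nucleon singularities. The remainder $\cA-\cA_B$ is thus conserved and regular at $k=0$. Differentiating $k_\mu(\cA-\cA_B)^{\mu\nu}=0$ shows that it vanishes there. Hence
\begin{equation}
\cF(z)=\frac{b_{-1}}{z}+b_0+O(z)\,,
\end{equation}
where both constants are fixed by $\cA_B$.

We compute them for $\cH$ and $\cE$ of the proton. Let $\kappa=F_2(0)$ and $G_M=F_1+F_2$, and let $e$ be $e_1$ or $e_2$. The virtual photon vertex is $\Gamma=(F_1+F_2\,\slashed q/2M)\slashed e$, with form factors taken at $q^2=t-z$. The Dirac equation reduces the two graphs to
\begin{multline*}
e_\mu\cA_B^{\mu\nu}e_\nu=\bar u'\Big\{-\frac{1}{1-\xi}\Big[\frac{e\cdot P}{\omega}+\frac{1+\kappa}{2}\slashed e\slashed n-\frac{\kappa\,e\cdot P}{2M}\slashed n\Big]\Gamma\\
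+\frac{1}{1+\xi}\,\Gamma\Big[\frac{e\cdot P}{\omega}-\frac{1+\kappa}{2}\slashed n\slashed e+\frac{\kappa\,e\cdot P}{2M}\slashed n\Big]-\frac{\kappa}{2M}\{\slashed e,\Gamma\}\Big\}u\,.
\end{multline*}
Averaging over $e$ replaces $(e\cdot P)\slashed e$ by $-\slashed P_\perp/2$, where $P_\perp=P+\Delta/(2\xi)+tn/(4\xi^2)$. Put $U=\bar u'\slashed nu$, $S=\bar u'u$ and $X=(1-\xi^2)S-MU$. Between the spinors one has
\begin{gather*}
\slashed P_\perp\to MS+\frac{t\,U}{4\xi^2}\,,\qquad \slashed n\slashed P_\perp\to\frac X\xi\,,\qquad \slashed\Delta\slashed P_\perp\to-\frac{t\,X}{2\xi^2}\,,\\
\frac{\slashed n\slashed\Delta}{1-\xi}-\frac{\slashed\Delta\slashed n}{1+\xi}\to\frac{4X}{1-\xi^2}\,,\qquad
\frac{\slashed n\slashed\Delta\slashed P_\perp}{1-\xi}+\frac{\slashed\Delta\slashed P_\perp\slashed n}{1+\xi}\to\frac{4MX}{1-\xi^2}\,.
\end{gather*}
The average is therefore
$$\frac{1}{1-\xi^2}\left\{\frac1z\Big[F_1(4\xi^2MS+t\,U)-\frac{tF_2}{M}X\Big]-F_1U+\frac{3F_2+\kappa G_M}{2M}X\right\}.$$
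By Eq.~(\ref{eq:CFF}) and the Gordon identity it equals $\frac12[(\cH+\cE)_B\,U-\cE_B\,S/M]$. We find
\begin{equation}
\begin{aligned}
(\cH+\cE)_B&=\frac{1}{1-\xi^2}\Big[\frac{2(t-z)}{z}\,G_M-F_2-\kappa G_M\Big]\,,\\
\cE_B&=\frac2z\,(t_0F_1+tF_2)-3F_2-\kappa G_M\,.
\end{aligned}
\label{eq:Born}
\end{equation}
Expanding in $z$, including the argument of the form factors, gives $b_{-1}$ and $b_0$.

Suppose that $\FS(v)$ and $\FT(v)$ are $O(v^\beta)$ at large $v$ for some $0<\beta<1$, which is weaker than Bjorken scaling. Then
\begin{equation}
\cF(z)=\frac{b_{-1}}{z}+b_0+\frac z\pi\int_{z_+}^\infty\frac{dv}{v}\,\frac{\im\FS(v)}{v-z}\mp\frac z\pi\int_{z_-}^\infty\frac{dv}{v}\,\frac{\im\FT(v)}{v+z}\,.
\label{eq:DR}
\end{equation}
Indeed, by Eqs.~(\ref{eq:bv}) and (\ref{eq:growth}) the difference of the two sides is entire and polynomially bounded. It is thus a polynomial, and it vanishes at $z=0$. Its Gaussian average in $\ln|z|$ along the positive imaginary axis is $O(|z|^\beta)$. This is seen directly for the integrals, and for $\cF$ by shifting the contour to the DVCS axis as in Eq.~(\ref{eq:avg}). The polynomial is therefore zero. The real parts of both processes are thus fixed by their imaginary parts and the elastic form factors. This includes the subtraction constant which the relations of Ref.~\cite{DR} leave free.

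A sum rule for $\cF=\cH,\cE$ follows even without this growth condition. Let $\chi(y)=\int_y^\infty dy'\,w(y')$, which is a smooth cutoff, and $h(y)=f(y)-b_{-1}e^{-y}/\cQ^2$. Integrate $\chi(y-i\pi)h(y)$ around the strip $0<\im y<\pi$. The right end does not contribute, and $h\to b_0$ at the left end. This gives
$$\int dy\,\chi(y)\,[h(y)-h(y+i\pi)]=i\pi b_0-\int dy\,[\chi(y-i\pi)-\chi(y)]\,h(y)\,.$$
We insert $\chi(y-i\pi)-\chi(y)=i\int_0^\pi d\theta\,w(y-i\theta)$ and take the imaginary part. The pole term drops out because $\int_0^\pi d\theta\cos\theta=0$. The result is
\begin{multline}
\frac1\pi\int dy\,\chi(y)\,\im\!\left[\FS+\FT\right](\cQ^2e^y)\\
=b_0-\re\int_0^\pi\frac{d\theta}{\pi}\int dy\,w(y-i\theta)\,\FS(\cQ^2e^y)\,.
\label{eq:FESR}
\end{multline}
This is exact for every $\cQ^2$ and $\delta$. The left-hand side collects the absorptive parts from the pion threshold up to about $\cQ^2$. The last term is an average of DVCS around $\cQ^2$ with unit total weight, and can be computed from GPDs.

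For the limit $\cQ^2\to\infty$ we need one further input, the standard asymptotics of DVCS in QCD with $n_f$ flavours \cite{reviews}. The CFF $\cH$ tends to $\sum_qe_q^2\int dx\,[H^q(x)-H^q(-x)]/(\xi-x)$, evaluated with the asymptotic GPD
$$H^q(x)-H^q(-x)=\frac{3}{16+3n_f}\,\frac{15}{2\xi^2}\,\big[A(t)+\xi^2D(t)\big]\,\frac x\xi\Big(1-\frac{x^2}{\xi^2}\Big)\theta(\xi-|x|)\,.$$
The same holds for $\cE$ with $B-\xi^2D$ in place of $A+\xi^2D$. Here $A$, $B$, $D$ and $J=(A+B)/2$ are the gravitational form factors, summed over quarks and gluons. Doing the integral, we get
$$\cH\to K\Big(\frac{A}{\xi^2}+D\Big)\,,\qquad\cE\to K\Big(\frac{B}{\xi^2}-D\Big)\,,\qquad K=\frac{15\sum_qe_q^2}{16+3n_f}\,.$$
Equations (\ref{eq:Born}) and (\ref{eq:FESR}) then give, at each $\xi$ and $t$,
\begin{align}
\frac1\pi\int_{z_-}^\infty\frac{dv}{v}\,\im\!\left[{}^S(\cH+\cE)+{}^T(\cH+\cE)\right]
&=-\frac{(2+\kappa)G_M+2tG_M'+F_2}{1-\xi^2}-\frac{2KJ}{\xi^2}\,,\\
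\frac1\pi\int_{z_-}^\infty\frac{dv}{v}\,\im\!\left[{}^S\cE+{}^T\cE\right]
&=-2t_0F_1'-2tF_2'-3F_2-\kappa G_M\nonumber\\
&\quad-K\Big(\frac{B}{\xi^2}-D\Big)\,.
\end{align}
All form factors are now taken at $t$, and primes denote $d/dt$. The integrals are defined by removing the smooth cutoff. They converge only as a power of $\alpha_s$ at the cutoff, and not uniformly as $\xi\to0$. For data the useful form is Eq.~(\ref{eq:FESR}).

\section{Small skewness and ultraperipheral collisions}
Ultraperipheral collisions probe TCS at small $\xi$, where ${}^S\cH$ is mostly imaginary and grows quickly with $\cQ^2$. A model study in this region found an NLO correction of about $-400\%$ to $\re{}^T\cH$ \cite{MPSW,source}. Its higher-order counterparts follow from Eq.~(\ref{eq:series}), which gives, order by order,
\begin{equation}
\begin{aligned}
\re{}^T\cH&=\cos(\pi\partial_L)\,\re{}^S\cH-\sin(\pi\partial_L)\,\im{}^S\cH\,,\\
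\im{}^T\cH&=-\cos(\pi\partial_L)\,\im{}^S\cH-\sin(\pi\partial_L)\,\re{}^S\cH\,.
\end{aligned}
\end{equation}
The large NLO effect is the term $-\pi\partial_L\im{}^S\cH$. The next contribution of $\im{}^S\cH$ to the real part has three derivatives. The imaginary part, which the NLO relation hardly changes, receives $\frac12\pi^2\partial_L^2\,\im{}^S\cH$ already at NNLO.

As an illustration, and not as a fit, take ${}^S\cH\propto i\ell^2$ with $\cQ^2=4$~GeV$^2$ and $\Lambda_{\rm QCD}=0.2$~GeV. The full continuation gives
$${}^T\cH/{}^S\cH^*=(1-i\pi/\ell)^2\simeq0.53-1.36\,i\,,$$
whereas Eq.~(\ref{eq:NLO}) gives $1-1.36\,i$. In this example the large real part survives, but the imaginary part is almost halved, and $|{}^T\cH|^2$ is $25\%$ below the value from the NLO relation. Predictions of TCS rates from small-$\xi$ DVCS fits should therefore continue the fitted $\cQ^2$ dependence in full, with Eq.~(\ref{eq:bound}) controlling the error of the averaged amplitude.

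\end{document}
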